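\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mdframed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tok}{Tok}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\Merge}{Merge}
\DeclareMathOperator{\raw}{raw}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\poly}{poly}
\newcommand{\out}{\mathrm{out}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Local}{\mathsf{Local}}
\newcommand{\Global}{\mathsf{Global}}

\title{Online Tokenization with Zero Delay in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A BPE tokenizer cuts out special tokens, splits the remaining text with a regular expression, and applies $m$ merge rules whose longest token has length $t$. Dalirrooyfard and Ye (2026) gave a near-linear time online algorithm for this pipeline whose output may lag $O(mt)$ letters behind the earliest possible output. For the merging stage alone, Nidh\"ogg (2026) removed the lag in polynomial time.

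We show that, for every fixed regular expression and set of special tokens, the whole pipeline runs with \emph{zero delay} in $O(n)$ total time after $O(m^{1+\varepsilon}t)$ preprocessing. The constant in $O(n)$ does not depend on the merge list. Within the space bound of Dalirrooyfard and Ye, we obtain zero delay in $O(n\log m)$ expected time.

The hidden constants are exponential in the size of a DFA for the expression, and we prove that this is necessary under the Exponential Time Hypothesis. If the constants must be polynomial, we achieve the optimal delay $O(mt)$ in $O(n)$ time.
\end{abstract}

\section{Introduction}

Most language models turn text into tokens by byte-pair encoding (BPE) \cite{Gag94,SHB16}. In practice, BPE is the last of three stages. Special strings are cut out first, a regular expression then splits the text into pretokens, and merge rules are applied inside each pretoken. When text arrives as a stream, we would like to receive each token as soon as no future letter can change it. This is delicate, since one new letter can redraw the pretokens or set off a long chain of different merges.

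Dalirrooyfard and Ye \cite{DY26} formalized this problem. They gave a fast algorithm that lags behind the ideal output, and proved that a smaller lag is NP-hard to achieve. Their algorithm treats the regular expression as a constant, which reflects deployed tokenizers: the expression is short and the merge list is very long. Their hardness proof, however, lets the expression grow. This leaves the following question.

\begin{center}
\it For a fixed pretokenizer, can every token be emitted at the earliest possible moment,\\ in constant amortized time per letter?
\end{center}

\subsection{Formalizing Online Tokenization}

We use the model of \cite{DY26}, with full definitions in Section~\ref{sec:prelims}. Special strings $S^*$, a regular expression $R$ and a merge list determine the token sequence
\[
\Tok(x)=\Merge(\Split(\Seg(x))).
\]
Write $u\preceq v$ if $u$ is a prefix of $v$. The \emph{maximum stable prefix} $\Tok_\preceq(x)$ is the longest common prefix of $\Tok(xy)$ over all continuations $y$, including the empty one. An online algorithm reads letters one at a time and can only append to its output. It has \emph{delay} $k$ if, after reading any $x$, its output $z$ satisfies
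\[
\Tok_\preceq(x[:-k])\preceq z\preceq\Tok_\preceq(x),
\]
where $x[:-k]$ omits the last $k$ letters of $x$. It is \emph{exact} if it has delay $0$.

Let $n$ be the input length, $m$ the number of merge rules, $t$ the length of the longest token, and $b$ the lookback of $R$. As in \cite{DY26}, the alphabet $\Sigma$, the expression $R$ and the set $S^*$ are constants unless we say otherwise, while all dependence on $m$, $t$ and $b$ is displayed. The main result of \cite[Theorem 1.7]{DY26} has delay $O(mt)$, preprocessing time $O(mt)$, space $O(\min(n,b)+mt)$, and total time
\[
O\bigl(n(\log^2t+\log m+\log\min(n,b))\bigr).
\]

\subsection{Our Contributions}

Our main result removes both the delay and the logarithmic factors.

\begin{theorem}[Zero Delay in Linear Time]\label{thm:main}
For every $0<\varepsilon\le1$, there is a deterministic algorithm for exact online tokenization with preprocessing time $O(\varepsilon^{-1}m^{1+\varepsilon}t)$ and total time $O(n/\varepsilon^2)$. Besides its read-only tables, it uses $O(\min(n,b)+mt)$ space.
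\end{theorem}

The tables can be made smaller at the price of one logarithm. The next algorithm is exact and stays within the time and space bounds of \cite{DY26}. Its preprocessing is slower by a factor $\log\log m$.

\begin{theorem}[Zero Delay with Linear-Size Tables]\label{thm:space}
There is a Las Vegas algorithm for exact online tokenization with expected preprocessing time $O(mt\log\log m)$, expected total time $O(n\log m)$, and space $O(\min(n,b)+mt)$ including all tables.
\end{theorem}

Let $Q$ be the state set of a DFA for $R$, and let $\ell$ be the total length of the special strings. The constants in both theorems are $2^{O(|Q|+\ell)}\poly(|\Sigma|)$, so there is no conflict with the NP-hardness in \cite[Theorem 1.1]{DY26}. The dependence on $|Q|$ is optimal up to the constant in the exponent.

\begin{theorem}[Exponential Dependence on the DFA]\label{thm:eth}
Suppose that the alphabet, the DFA and the merge list are part of the input. Under the Exponential Time Hypothesis (ETH), exact online tokenization cannot be solved in time $2^{o(|Q|)}\poly(n,|\Sigma|,m)$, including preprocessing. This holds even when $S^*=\emptyset$ and $t=2$.
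\end{theorem}

If the constants must be polynomial, then delay $o(mt)$ is impossible unless $\mathbf P=\mathbf{NP}$ \cite[Theorem 1.1]{DY26}. In that regime we improve the time and the preprocessing of \cite{DY26} with no loss in delay or space.

\begin{theorem}[Linear Time with Polynomial Constants]\label{thm:poly}
There is a deterministic online tokenization algorithm with delay $O(mt)$, preprocessing time $O(m)$, total time $O(n)$, and space $O(\min(n,b)+mt)$. All hidden constants are polynomial in $|\Sigma|$, $|Q|$ and $\ell$.
\end{theorem}

We do not obtain zero delay, $O(n)$ time and $O(mt)$ preprocessing simultaneously. Whether the factor $m^\varepsilon$ in Theorem~\ref{thm:main} can be removed remains open. All our time bounds are amortized over the input.

\paragraph{Recent Work.}
Zero delay for BPE alone was posed as a question in \cite{DY26}. Nidh\"ogg \cite{Nid26} answered it with an algorithm that is polynomial in the size of the dictionary, for a more general class of merge lists than ours. Theorem~\ref{thm:main} gives linear time and also covers pretokenization and special tokens.

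Jiang and Gong \cite{JG26} compute the last BPE token of every prefix in $O(\log^2t)$ worst-case time per letter, and Verma and Ying \cite{VY26} improve this to $O(\log t)$. Our algorithm does not compute these tokens. Mamouras, Li and Yang \cite{MLY26} stream BPE with a delay determined by the rules. If constants may depend on the merge list, linear time is already available from finite transducers \cite{BMM24}. Earliest output after exponential preprocessing was studied for regular expression parsing by Grathwohl, Henglein and Rasmussen \cite{GHR14}.

We build on several ideas from this literature. The tree that we search is essentially the valid covering tree of Hayase, Liu, Smith and Oh \cite{HLSO25}. The test for valid token sequences by adjacent pairs, and encoding by backtracking, appear in work of van Antwerpen and Neubeck \cite{AN24}. Our rectangles are a two-sided form of the successor-forest intervals of \cite{JG26}.

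\section{Technical Overview}

\paragraph{Two Witnesses Suffice.}
The outputs that remain possible after reading $x$ form a tree, and $\Tok_\preceq(x)$ is the point where it first branches. Updating the whole tree after each letter is expensive. However, two possible outputs that diverge immediately after the emitted prefix already prove that nothing more can be emitted. We maintain two such witnesses by two depth-first searches, each resumed only when its witness no longer reaches beyond the text. Only $O(1)$ nodes of the tree end at each input position, and no node is entered twice. The searches therefore take $O(n)$ steps.

\paragraph{Finding the Next Child.}
Each step must find a token that agrees with the text, may follow the previous token, and can be completed to a valid output. A table indexed by the previous token and the text would have at least $m^2$ entries. We avoid it by showing that the forbidden pairs of tokens form $m$ disjoint rectangles, one for each rule.

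For each node of the token trie we tabulate only some rectangles. We store those whose right operand has not been fully read, and up to $\Delta$ \emph{heavy} ones for each right operand that has been read. Any other rectangle is jumped over at query time. The key observation is that such a jump exhibits a light merge that actually occurs at the right end of a prefix of the input. Each prefix has only $O(\log_\Delta m)$ of these. Taking $\Delta\approx m^{\varepsilon/2}$ gives constant amortized time.

\paragraph{Dependence on the Regular Expression.}
The satisfiability reduction of \cite{DY26} makes each clause automaton check the order of the variables. We let the merge priorities check that order, so that each clause needs only four states. For Theorem~\ref{thm:poly}, we run the comparison test of \cite{DY26} on blocks of $\Theta(mt)$ letters, on which offline BPE takes linear time.

\paragraph{Organization.}
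Section~\ref{sec:prelims} gives definitions and cited results. Section~\ref{sec:tree} describes the tree of tokenizations. Section~\ref{sec:exact} proves Theorems~\ref{thm:main} and~\ref{thm:space}, and Section~\ref{sec:regex} proves Theorems~\ref{thm:eth} and~\ref{thm:poly}.

\section{Preliminaries}\label{sec:prelims}

We work on a word RAM whose words hold input positions and table addresses, and we assume $m\ge4$. We write $x_{\le j}$ for the first $j$ letters of $x$ and $x_{>j}$ for the rest.

\paragraph{Segmentation and Pretokenization.}
The set $S^*$ consists of finitely many nonempty strings. $\Seg$ scans from left to right. If a special string starts at the current position, the longest such string $w$ becomes a \emph{special token} $[w]$. Otherwise the current letter is passed on. The maximal runs of passed letters are the \emph{segments}.

The expression $R$ is \emph{total}, meaning $\Sigma\subseteq L(R)$. $\Split$ divides each segment into \emph{pretokens} by repeatedly removing its longest nonempty prefix in $L(R)$. Let $\delta$ be the transition function of the DFA. After adding one state, we may assume that its start state $q_0$ is not accepting. The \emph{lookback} $b$ is the least integer such that every word of $L(R)$ longer than $b$ has a proper prefix in $L(R)$ that is at most $b$ letters shorter. If there is no such integer, $b=\infty$.

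\paragraph{Byte-Pair Encoding.}
The \emph{ordinary tokens} are $V=\{1,\dots,U\}$, where $U=|\Sigma|+m$ and the letters come first. Each token $d>|\Sigma|$ is identified with its rule $(\pre(d),\suc(d))\mapsto d$, whose operands are smaller than $d$. $\Merge$ handles each pretoken separately and applies the rules in increasing order. \emph{Pass $d$} scans from left to right and replaces non-overlapping occurrences of the pair of rule $d$. We say that a token or token sequence $z$ \emph{spells} the string $\raw(z)$.

As in \cite{DY26,JG26}, the merge list is \emph{canonical}: $\Merge(\raw(\tau))=\tau$ for all $\tau\in V$. Distinct tokens thus have distinct spellings. Since $\Sigma$ is constant, this gives $\log m=O(t)$.

We use three known results.

\begin{fact}[{\cite[Theorem 2]{BM23}}]\label{fact:local}
For all strings $v,w$, the sequences $\Merge(v)$ and $\Merge(vw)$ have a common prefix that spells all but at most $mt$ letters of $v$.
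\end{fact}

\begin{fact}[{\cite[proof of Theorem 1.2]{DY26}}]\label{fact:lag}
$\Tok_\preceq(x)$ spells all but at most $b+(m+1)t+\ell$ letters of $x$.
\end{fact}

\begin{fact}[\cite{Cha13}]\label{fact:chan}
A subset of $\{1,\dots,U\}$ can be maintained under $k$ insertions and deletions in $O(k)$ space and $O(\log\log U)$ expected amortized time per update, so that predecessor or successor queries in any past version take $O(\log\log U)$ expected time.
\end{fact}

\section{The Tree of Tokenizations}\label{sec:tree}

\subsection{Compatible Tokens}

The \emph{right spine} of a token $\lambda$ is the decreasing sequence $\lambda,\suc(\lambda),\suc(\suc(\lambda)),\dots$, which ends in a letter. The \emph{left spine} is defined in the same way with $\pre$. For each rule $d$, put
\begin{align*}
A(d)&=\{\lambda\in V:\text{the largest element $\le d$ of the right spine of $\lambda$ is }\pre(d)\},\\
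N(d)&=\{\tau\in V:\text{the largest element $<d$ of the left spine of $\tau$ is }\suc(d)\}.
\end{align*}
We call $A(d)\times N(d)$ the \emph{rectangle} of $d$. A pair $(\lambda,\tau)$ is \emph{compatible}, written $\lambda\to\tau$, if it lies in no rectangle.

\begin{lemma}\label{lem:cut}
Let $v,w$ be nonempty strings. Let $\lambda$ be the last token of $\Merge(v)$ and $\tau$ the first token of $\Merge(w)$. If $\lambda\to\tau$, then $\Merge(vw)=\Merge(v)\Merge(w)$. Otherwise, let $d$ be the least rule whose rectangle contains $(\lambda,\tau)$. Then on input $vw$, pass $d$ merges a token $\pre(d)$ that ends $v$ with a token $\suc(d)$ that begins $w$.
\end{lemma}

\begin{proof}
When $v$ is processed alone, pass $d$ can change its last token only from $\suc(d)$ to $d$. So the last token \emph{after} pass $d$ is the largest element $\le d$ of the right spine of $\lambda$. Similarly, the first token of $w$ \emph{before} pass $d$ is the largest element $<d$ of the left spine of $\tau$.

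Until some merge crosses the cut in $vw$, the two parts evolve as they do alone. Pass $d$ crosses the cut exactly when three conditions hold: the left part ends in $\pre(d)$, this token is not consumed earlier in the same pass, and the right part begins with $\suc(d)$. The first two conditions say that $v$ alone ends in $\pre(d)$ after pass $d$, that is, $\lambda\in A(d)$. The third says that $\tau\in N(d)$.
\end{proof}

The \emph{successor forest} on $V$ makes $\suc(d)$ the parent of $d$, and the \emph{predecessor forest} makes $\pre(d)$ the parent of $d$. Traverse each forest in preorder, visiting children in decreasing order. We call the first resulting order on $V$ the \emph{row order} and the second the \emph{column order}.

\begin{lemma}\label{lem:rect}
\begin{enumerate}
\item Each $A(d)$ is an interval of rows, and each $N(d)$ is an interval of columns.
\item The rectangles are pairwise disjoint.
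\item $\Merge(\raw(\tau_1\cdots\tau_r))=\tau_1\cdots\tau_r$ if and only if $\tau_1\to\tau_2\to\dots\to\tau_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the successor forest, $A(d)$ consists of $\pre(d)$ and the subtrees of its children that exceed $d$. In the predecessor forest, $N(d)$ consists of $\suc(d)$ and the subtrees of its children that are at least $d$. Both sets are contiguous in the respective preorders.

(2) Suppose that $(\lambda,\tau)$ lies in the rectangles of $d'<d$. The right spine of $\pre(d)$ contains all elements $\le d$ of the right spine of $\lambda$, so $\pre(d)\in A(d')$. Likewise $\suc(d)\in N(d')$. Apply Lemma~\ref{lem:cut} to $\raw(\pre(d))$ and $\raw(\suc(d))$. A pass before $d$ crosses the cut between them, so $d$ is not formed on $\raw(d)$. This contradicts canonicity.

(3) The case $r=1$ is canonicity. For $r>1$, apply Lemma~\ref{lem:cut} to the cut before $\tau_r$. The equality holds if and only if it holds for $\tau_1\cdots\tau_{r-1}$ and $\tau_{r-1}\to\tau_r$. Now use induction.
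\end{proof}

\subsection{Pretokenization as an Automaton}

Write $\Split(\Seg(x))$ as a word in which a pretoken $v$ appears as $\|v$, a special token appears as the single symbol $[w]$, and an end marker $\$$ is appended. The symbol $\|$ spells the empty string, and $\$$ spells itself, a letter outside $\Sigma$.

A \emph{splitter} is a partial DFA that accepts exactly these words and in which every state lies on an accepting path. A \emph{parse} of a string $x\in\Sigma^*$ is a prefix of an accepted word that spells $x$ and does not end in $\|$.

\begin{lemma}\label{lem:splitter}
There is a splitter with $K=2^{O(|Q|+\ell)}$ states, constructible in time $\poly(K,|\Sigma|)$. Every string has at most $K$ parses.
\end{lemma}

\begin{proof}
Besides one accepting state, the states are triples $(q,F,E)$. Here $q$ is the DFA state of the current pretoken, or $\bot$ if there is none. The set $F\subseteq Q$ tracks earlier pretokens of the segment, which must not match again. The set $E$ contains nonempty prefixes of special strings that must not grow into longer special strings. The start state is $(\bot,\emptyset,\emptyset)$.

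A letter $a$ requires $q\ne\bot$ and leads to $(\delta(q,a),\delta(F,a),E')$. Here $E'$ contains those strings $ea$, for $e$ empty or in $E$, that are prefixes of special strings. The transition is undefined if $\delta(F,a)$ contains an accepting state or $E'$ contains a special string.

Every other symbol requires that $q$ be accepting or $\bot$.
\begin{itemize}
\item The symbol $\|$ leads to $(q_0,(F\cup\{q\})\setminus\{\bot\},E)$.
\item The symbol $[w]$ leads to $(\bot,\emptyset,E')$, where $E'$ contains $w$ and those $ew$, for $e\in E$, that are prefixes of special strings. It is undefined if $ew'\in S^*$ for some $e\in E$ and some nonempty $w'\preceq w$.
\item The symbol $\$$ leads to the accepting state.
\end{itemize}
The automaton thus checks that no special string starts at a letter of a pretoken, that each special token is the longest one at its position, and that each pretoken is a longest match within its segment. By induction from the left, these conditions characterize $\Split(\Seg(x))$. Finally, delete the states that lie on no accepting path.

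Suppose two parses of one string lead to the same state, and append the same accepting completion to both. The resulting accepted words spell the same string, so they are equal. Hence distinct parses lead to distinct states.
\end{proof}

\subsection{Nodes and Their Children}

A \emph{node} is a prefix of $\Tok(x)\$$ for some $x$. The nodes form a tree under the prefix order.

An \emph{annotation} is an accepted word of the splitter in which the letters of each pretoken are replaced by its tokens. Deleting all symbols $\|$ from the annotations gives exactly the words $\Tok(x)\$$. A \emph{history} of a node $z$ is a prefix of an annotation that does not end in $\|$ and becomes $z$ under this deletion.

Expanding the ordinary tokens of a history gives a parse, whose splitter state we call the state of the history. By Lemma~\ref{lem:rect}(3), the parse determines the history. Therefore
\begin{equation}\label{eq:count}
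\text{the nodes that spell a given string over $\Sigma$ have at most $K$ histories in total.}
\end{equation}

For a splitter state $c$ and $\tau\in V$, let $c\cdot\tau$ be the state reached on $\raw(\tau)$, if defined. A state is \emph{closing} if it has a transition on a symbol outside $\Sigma$. A pair $(c,\lambda)$ is \emph{good} if there is a chain $\lambda\to\tau_1\to\dots\to\tau_r$, with $r\ge0$, such that $c\cdot\tau_1\cdots\tau_r$ is defined and closing. Put
\[
G_c=\{\tau\in V: c\cdot\tau\text{ is defined and }(c\cdot\tau,\tau)\text{ is good}\}.
\]

Each history of $z$, with state $c$, contributes up to two \emph{entries} to $z$. It contributes $(c,\lambda)$ if $z$ ends in an ordinary token $\lambda$. It contributes $(c',\bot)$ if $\|$ leads from $c$ to a state $c'$. We regard $\bot$ as an extra row that meets no rectangle, so $\bot\to\tau$ for all $\tau$.

\begin{lemma}\label{lem:children}
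Let $z$ be a node that does not end in $\$$. For $\tau\in V$, the histories of $z\tau$ correspond to the entries $(c,\mu)$ of $z$ with $\mu\to\tau$ and $\tau\in G_c$, and they have states $c\cdot\tau$. For a special token or end marker $\sigma$, the histories of $z\sigma$ correspond to the histories of $z$ whose state has a transition on $\sigma$. In both cases the sequence is a node exactly when it has a history.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rect}(3), the annotations are the words whose expansion is accepted and whose adjacent ordinary tokens are compatible. A history of $z\tau$ has the form $\zeta\tau$ or $\zeta\|\tau$ for a history $\zeta$ of $z$, matching the two kinds of entries. The condition $\mu\to\tau$ checks the new adjacency. The condition $\tau\in G_c$ says that the current pretoken can be finished by compatible tokens.

After any transition on a symbol outside $\Sigma$, a completion always exists. Indeed, we can follow any accepting path and replace each later pretoken by its own tokens. This also proves the statement about $\sigma$.
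\end{proof}

By \eqref{eq:count} and Lemma~\ref{lem:children}, a node can be represented in $O(1)$ words: its last token, the length of its spelling, and the states of its histories.

\section{Exact Online Tokenization}\label{sec:exact}

\subsection{Two Depth-First Searches}

Let $x$ be the input read so far. A node $z$ is \emph{inner} if $\raw(z)\preceq x$. It is a \emph{witness} if its parent is inner and $x$ is a proper prefix of $\raw(z)$. It is \emph{live} if it is a prefix of $\Tok(xy)\$$ for some $y$, and \emph{dead} otherwise. As the input grows, inner nodes stay inner and dead nodes stay dead.

Every witness is live, and every word $\Tok(xy)\$$ has exactly one witness as a prefix. There are at least two witnesses, because an empty and a nonempty $y$ give different ones. A child of an inner node is \emph{consistent} if it is inner or a witness. All other children of an inner node are dead.

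Order the children of each node by their last symbols: first the ordinary tokens in column order, then the special tokens and $\$$. For an inner node $z$, the operation $\Next(z)$ returns the first consistent child after the one it last returned for $z$. It fails if there is none. Let $\out$ be the number of letters spelled by the output so far.

\begin{lemma}[Next Child]\label{lem:next}
Suppose that $\Next$ is called $O(n)$ times, on inner nodes spelling at least $\out$ letters, and that no node is created twice. The calls can be implemented with $O(1)$ working words per stored node and per letter after $\out$, in either of two ways.
\begin{enumerate}
\item[(a)] For any integer $2\le\Delta\le U$ and $h=\lceil\log_\Delta U\rceil$: deterministically, with $O(\Delta^2h\,mt)$ preprocessing time and $O(h^2n)$ total time.
\item[(b)] With tables of size $O(mt)$, expected preprocessing time $O(mt\log\log m)$, and expected total time $O(n\log m)$.
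\end{enumerate}
\end{lemma}

We first derive the two theorems from this lemma.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:space}]
The algorithm stores the node $P$ that has been output, and two stacks. Each stack is either empty or holds a downward path that begins at a child of $P$. Initially $P$ is the empty sequence and both stacks are empty. We run the following procedure at the start and after every letter.

\begin{mdframed}
\textbf{ExactTokenization.} While some stack $S$ does not have a witness on top, perform the step that applies.
\begin{enumerate}
\item If the top of $S$ is not consistent, pop it.
\item If the top $z$ of $S$ is inner, push $\Next(z)$. If this call fails, pop $z$.
\item If $S$ is empty, push $\Next(P)$. If this call fails, remove the bottom node $P'$ of the other stack, output its last token, and set $P\gets P'$.
\end{enumerate}
\end{mdframed}

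\paragraph{Correctness.}
We maintain three invariants.
\begin{enumerate}
\item[(i)] $P$ is inner and is a prefix of every $\Tok(xy)\$$.
\item[(ii)] The stacks begin at different children of $P$, and all their nodes below the tops are inner.
\item[(iii)] If $z$ is $P$ or lies on a stack, then each child of $z$ up to the one last returned by $\Next(z)$ is dead or lies on a stack.
\end{enumerate}
A new letter preserves all three, and so does a successful call, since $\Next$ skips only dead children. Step 1 pops a dead node. If the call in Step 2 fails, then every child of $z$ is dead, so $z$ is dead.

Suppose that the call in Step 3 fails. The live node $P$ has a live child, which by (iii) must be the bottom node $P'$ of the other stack. So $P'$ exists, and every $\Tok(xy)\$$ passes through it. It is not a witness, since there are at least two witnesses. Hence it is inner, and the invariants hold with $P'$ in place of $P$.

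When the loop ends, two different children of $P$ are live. Together with (i), this gives $P=\Tok_\preceq(x)$.

\paragraph{Performance.}
Each node is pushed at most once, because $\Next$ never returns a child twice. By \eqref{eq:count}, at most $K(n+1)$ nodes are ever inner. A stack with a witness on top keeps it until the next letter, so at most two witnesses are pushed per letter. Every step that does not push removes a node from a stack. There are thus $O(n)$ steps in total, and in particular each loop terminates. When a letter arrives, one comparison with the spelling of the top token decides the new status of each former witness.

Each stack holds at most $|x|-\out+1$ nodes. By Fact~\ref{fact:lag}, the working space is $O(\min(n,b)+mt)$. Lemma~\ref{lem:next}(a) with $\Delta=\lceil U^{\varepsilon/2}\rceil$ gives $h=O(1/\varepsilon)$ and proves Theorem~\ref{thm:main}. Lemma~\ref{lem:next}(b) proves Theorem~\ref{thm:space}.
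\end{proof}

\begin{remark}
Segmentation and pretokenization enter the algorithm only through the splitter. The two time bounds therefore hold for any splitting rule whose outputs form a regular language. The working space is then proportional to the number of letters not yet output.
\end{remark}

\subsection{Data Structures}

We now prepare the proof of Lemma~\ref{lem:next}. Let $Y\subseteq V$ and let $D$ be a set of rules. Given a row $\mu$ and a column $p$, a \emph{gap query} for $(Y,D)$ returns the first column $\tau\in Y$ at or after $p$ such that $(\mu,\tau)$ lies in no rectangle of $D$. It returns $\infty$ if there is none. We answer these queries by the persistent sweep of Sarnak and Tarjan \cite{ST86}.

\begin{lemma}[Gap Queries]\label{lem:gap}
Let $k=1+|Y|+|D|$. Gap queries for $(Y,D)$ can be answered
\begin{enumerate}
\item[(a)] in $O(h)$ time after $O(\Delta hk)$ preprocessing, where $h=\lceil\log_\Delta U\rceil$; or
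\item[(b)] in $O(\log\log U)$ expected time and $O(k)$ space, after $O(k\log\log U)$ expected preprocessing.
\end{enumerate}
\end{lemma}

\begin{proof}
Sweep the rows, maintaining the set $Z\subseteq Y$ of uncovered columns. When the rectangle of $d$ begins, remove $N(d)$ from $Z$. When it ends, restore $N(d)\cap Y$. Between consecutive rows, process endings before beginnings. This is correct because the rectangles are disjoint. A query finds the version of $Z$ for its row, and then finds a successor in that version.

(a) Represent a set by a $\Delta$-ary trie of height $h$. For each child index, a trie node stores the least element under that child or a later child. Successor queries then take $O(h)$ time. Given tries for $Z$ and $Z'$ and an interval $I$, we obtain a trie for $(Z\setminus I)\cup(Z'\cap I)$ in $O(\Delta h)$ time. We create new nodes along the paths to the two endpoints of $I$ and share all other subtrees. Each update is of this form, with $Z'=\emptyset$ or $Z'=Y$. One further trie sorts the events by row and locates versions.

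(b) Store the maximal runs of elements of $Z$ that are consecutive in $Y$. Encode a run by its right and left endpoints as an integer at most $U^2$, and apply Fact~\ref{fact:chan}. A beginning splits at most one run, and an ending joins at most two neighboring runs to the restored one. So each event needs $O(1)$ searches and updates. A query finds the successor $p'$ of $p$ in $Y$, and the first run that ends at or after $p'$. It returns the later of $p'$ and the start of that run. Fact~\ref{fact:chan} also provides the sorting and the static searches.
\end{proof}

\begin{lemma}[Completability]\label{lem:good}
The values $c\cdot\tau$ and the sets $G_c$ can be computed in $O(m\log m)=O(mt)$ time.
\end{lemma}

\begin{proof}
The values follow from $c\cdot d=(c\cdot\pre(d))\cdot\suc(d)$. Run the construction of Lemma~\ref{lem:gap}(a) on all tokens and rules, with $\Delta=2$ and with rows and columns exchanged. For each $\tau$, this gives a trie whose leaves are the tokens $\lambda$ with $\lambda\to\tau$. These tries share $O(m\log m)$ nodes in total.

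Find the good pairs by backward search. Initially, $(c,\lambda)$ is good whenever $c$ is closing. When a pair $(c',\tau)$ is found to be good, consider each $c$ with $c\cdot\tau=c'$. Traverse the trie of $\tau$, skipping trie nodes already traversed for this $c$, and declare $(c,\lambda)$ good at every leaf $\lambda$. Each trie node is traversed at most once for each of the $K$ states.
\end{proof}

Let $\mathcal T$ be the compacted trie of the spellings of $V$. Its vertices are the empty string, the tokens, and the branching points, so there are $O(U)$ of them. For a vertex $v$, let $Y^-(v)$ be the set of tokens at $v$ or its ancestors. Let $Y^+(v)$ contain these and also the tokens below $v$.

The \emph{candidates} at position $j$ are the tokens $\tau\in V$ such that one of $\raw(\tau)$ and $x_{>j}$ is a prefix of the other. A child $z\tau$ of an inner node spelling $x_{\le j}$ is consistent exactly when $\tau$ is a candidate. There are two cases.
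\begin{itemize}
\item If $x_{>j}$ is a prefix of a token, the candidates are $Y^+(v)$, where $v$ is the highest vertex with $x_{>j}\preceq v$.
\item Otherwise, they are $Y^-(v)$, where $v$ is the deepest vertex with $v\preceq x_{>j}$.
\end{itemize}
In both cases, every proper ancestor of $v$ is a prefix of $x_{>j}$.

\begin{lemma}[Candidates]\label{lem:locus}
With $O(mt)$ preprocessing and $O(1)$ amortized time per letter, the case and the vertex $v$ can be reported in $O(1)$ time for any $j$ with $\out\le j\le|x|$.
\end{lemma}

\begin{proof}
Let $W$ be the concatenation of all token spellings, separated by a new letter, and build its suffix tree in $O(mt)$ time. Using suffix links, maintain the longest suffix $x_{>a}$ of the input that occurs in $W$, together with one occurrence. This is the standard matching statistics procedure \cite{Gus97}, and it takes $O(1)$ amortized time per letter.

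For each position of $W$, tabulate the longest token prefix that starts there, as a token and a length. To do so, mark the path of each token in the suffix tree and traverse the tree once. For each token and each of its prefixes, also tabulate the nearest vertices of $\mathcal T$ above and below that prefix.

If $j\ge a$, we know an occurrence of $x_{>j}$ in $W$, and two lookups answer the query. When a new letter moves $a$ past $j$, the string $x_{>j}$ can never again be a prefix of a token. The answer for $j$ is then final. We compute it from the previous occurrence and store it for as long as $j\ge\out$.
\end{proof}

\subsection{Finding the Next Child}

We use a $\Delta$-ary version of the heavy and light edges of Sleator and Tarjan \cite{ST83}. A rule $d$ is \emph{heavy} if its subtree in the successor forest has at least $1/\Delta$ times as many vertices as the subtree of $\suc(d)$. Otherwise it is \emph{light}. Each token is the right operand of at most $\Delta$ heavy rules. Each right spine contains at most $\log_\Delta U$ light rules.

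For a vertex $v$ of $\mathcal T$, define
\begin{align*}
D^-(v)&=\{d: d\text{ is heavy and }\suc(d)\in Y^-(v)\},\\
D^+(v)&=D^-(v)\cup\{d:\suc(d)\text{ is at $v$ or below $v$ in }\mathcal T\}.
\end{align*}

\begin{proof}[Proof of Lemma~\ref{lem:next}(a)]
Build one gap structure, $\Global$, for all tokens and all rules. For every vertex $v$, sign, and splitter state $c$, build a gap structure for $(Y^\pm(v)\cap G_c,\,D^\pm(v))$.

We have $|Y^-(v)|\le t$ and $|D^-(v)|\le\Delta t$. Each further token or rule in $Y^+(v)$ or $D^+(v)$ is counted for at most $t+1$ vertices $v$. The total size of these sets is therefore $O(\Delta mt)$, and Lemma~\ref{lem:gap}(a) gives preprocessing time $O(\Delta^2h\,mt)$.

Consider a call $\Next(z)$, where $z$ spells $x_{\le j}$. A token is \emph{usable} for an entry $(c,\mu)$ if it is a candidate at $j$, lies in $G_c$, and satisfies $\mu\to\tau$. An unusable token never becomes usable, since the candidate set only shrinks. Each entry keeps a column pointer $p$ between calls, initially at the first column. Use Lemma~\ref{lem:locus} to find the candidate set $Y$ and its rule set $D$. For each entry, let $\Local$ be the structure for $(Y\cap G_c,D)$ and run the following procedure.

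\begin{mdframed}
\textbf{Advance}$(c,\mu,p)$.
\begin{enumerate}
\item If necessary, move $p$ just past the child last returned for $z$.
\item Set $p\gets\Local(\mu,p)$.
\item If $p=\infty$ or $\Global(\mu,p)=p$, stop. Otherwise set $p\gets\Global(\mu,p)$ and return to Step 2. We call this update a \emph{leap}.
\end{enumerate}
\end{mdframed}

Steps 2 and 3 skip only unusable tokens, and the procedure stops at a usable token or at $\infty$. By Lemma~\ref{lem:children}, the least pointer gives the next ordinary child, and the entries attaining it give its states. If all pointers are $\infty$, we test the remaining special tokens and $\$$ directly in $O(1)$ time. A call thus makes $O(1)$ gap queries, plus two for every leap.

\begin{claim}\label{clm:leaps}
Over the whole input there are at most $Kn\log_\Delta U$ leaps.
\end{claim}

\begin{proof}
Consider a leap from a column $\tau$. Then $\tau\in Y\cap G_c$, and $(\mu,\tau)$ lies in the rectangle of a rule $d\notin D$. In particular $\mu\ne\bot$. Put $s=\suc(d)$. Since $s$ lies on the left spine of $\tau$, we have $\raw(s)\preceq\raw(\tau)$, and so $s\in Y$. As $d\notin D$, the rule $d$ is light and $s$ is an ancestor of $v$. It is a proper ancestor if $Y=Y^+(v)$. Hence $\raw(s)\preceq x_{>j}$.

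Let $\pi$ be the parse of $x_{\le j}$ that belongs to this entry, and put $\pi'=\pi\raw(s)$. Because $c\cdot\tau$ is defined, so is $c\cdot s$. Thus $\pi'$ is a parse of a nonempty prefix of the input. We charge the leap to the pair $(\pi',d)$.

No pair is charged twice. Indeed, $(\pi',d)$ determines $\pi$, and hence the node and the entry. The leap moves the pointer of that entry past the whole interval $N(d)$, and the pointer never moves back.

Let $u$ be the string of letters after the last $\|$ in $\pi$. The last token of $\Merge(u)$ is $\mu$. The pair $(\mu,s)$ lies in the rectangle of $d$, and by disjointness in no other. By Lemma~\ref{lem:cut}, pass $d$ on $u\raw(s)$ creates the token $d$ at the right end of the string. So $d$ lies on the right spine of the last token of $\Merge(u\raw(s))$.

This spine depends only on $\pi'$ and contains at most $\log_\Delta U$ light rules. By Lemma~\ref{lem:splitter}, there are at most $Kn$ choices of $\pi'$.
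\end{proof}

In total we make $O(hn)$ gap queries, each in $O(h)$ time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:next}(b)]
Take $\Delta=\lceil\sqrt{\log_2U}\rceil$ and use Lemma~\ref{lem:gap}(b). To remove the factor $\Delta$ from the space, we build local structures at fewer vertices.

Process $\mathcal T$ bottom-up, marking a vertex whenever it and the unmarked vertices connected to it from below number more than $\Delta$. Then mark the root and all lowest common ancestors of marked vertices. This marks $O(U/\Delta)$ vertices, and each component of unmarked vertices has size at most $\Delta$. Build local structures only at marked vertices. Their total size is $O((U/\Delta)\cdot\Delta t+mt)=O(mt)$, which gives the claimed space and preprocessing bounds.

Suppose that the candidate set is $Y=Y^\pm(v)$ for an unmarked $v$. Let $X$ be the set of tokens in the component of $v$. Choose a tabulated set $Y'$ as follows.
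\begin{itemize}
\item If $Y=Y^+(v)$ and $v$ has a marked descendant, let $v'$ be the highest one and put $Y'=Y^+(v')$. Every marked descendant of $v$ is at or below $v'$, by closure under lowest common ancestors.
\item Otherwise, let $v'$ be the nearest marked ancestor of $v$ and put $Y'=Y^-(v')$.
\end{itemize}
In both cases $Y'\subseteq Y\subseteq Y'\cup X$.

After Step 1 of Advance, find the first usable token $\tau_0\in X$ at or after $p$, or put $\tau_0=\infty$ if there is none. Testing one token takes an ancestor test in $\mathcal T$, a lookup in $G_c$, and one global query. Replace Step 2 by $p\gets\min(\tau_0,\Local(\mu,p))$, using the local structure for $Y'$. A global query never passes the compatible token $\tau_0$, so the procedure remains correct.

Consider a leap over a rule $d$. As before, $d$ is light and $s=\suc(d)$ is an ancestor of $v'$, a proper one in the first case. If $s$ is a proper ancestor of $v$, then $\raw(s)\preceq x_{>j}$ and the charging in Claim~\ref{clm:leaps} applies. Otherwise $s\in X$. All rectangles with right operand $s$ contain column $s$, so at most one of them meets row $\mu$. Each run of Advance therefore has at most $\Delta$ leaps of this second kind.

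The total number of queries is $O(n(\Delta+\log_\Delta U))=O(n\log m/\log\log m)$. Each takes $O(\log\log m)$ expected time.
\end{proof}

\section{Dependence on the Regular Expression}\label{sec:regex}

In this section, $\Sigma$, $R$ and $S^*$ are no longer treated as constants.

\subsection{An Exponential Lower Bound}

The following reduction refines that of \cite[Theorem 1.1]{DY26}, from which we take the clause patterns and the chain of competing merges.

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Take a 3-CNF formula with clauses $C_1,\dots,C_k$ and variables $1,\dots,N$, where $N\le3k$. The alphabet consists of a set $\mathcal K=\{\kappa_1,\dots,\kappa_k\}$, the set $\Lambda$ of all $2N$ literals, and three letters $\#,e,f$. The \emph{index} of a literal is its variable, and $e$ has index $N+1$. Put
\[
R_j=\kappa_j\,\mathcal K^*\,\bigl(\#(\Lambda\setminus C_j)\bigr)^*\,\#e\#,
\qquad
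R=R_1\mid\dots\mid R_k\mid(\#\Lambda)^*\#e\#f\mid\Sigma .
\]
The first letter determines which long alternative can match. Each $R_j$ needs four states of its own: after the first letter, inside $\mathcal K^*$, after $\#$, and after a literal. So $R$ has a DFA with $4k+O(1)$ states.

The first merge rule joins $(\#,f)$. Then, for each index from $N+1$ down to $1$, we list the rules $(a,\#)$ for the letters $a$ of that index, followed by the rules $(\#,a)$. This list is canonical, with $m=4N+3$ and $t=2$.

\begin{claim}\label{clm:chain}
Consider a pretoken consisting of zero or more letters of $\mathcal K$, then $\#a_1\#a_2\cdots\#a_r\#$ with $a_1,\dots,a_{r-1}\in\Lambda$ and $a_r=e$, and then possibly $f$. Its first $\#$ is merged if and only if $f$ is present and the indices of $a_1,\dots,a_r$ strictly increase.
\end{claim}

\begin{proof}
The first $\#$ can merge only with $a_1$. A letter $a_i$ can merge to the left only if the $\#$ on its right was consumed before the rule $(a_i,\#)$ was applied. For $i<r$, this requires that $a_{i+1}$ merge to the left and have a larger index. For $i=r$, it requires $f$. This proves necessity. Conversely, under the two conditions, $(\#,f)$ merges first, and then $a_r,\dots,a_1$ merge to the left in turn.
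\end{proof}

Give the algorithm the input $x=\kappa_1\cdots\kappa_k\#$. The letters $\kappa_j$ occur in no rule, so they are stable. Also, $\Tok(x)$ leaves the final $\#$ unmerged. We show that some continuation merges it if and only if the formula is satisfiable.

In a continuation, the pretoken containing this $\#$ is the letter alone, a match of some $R_j$, or a match of $(\#\Lambda)^*\#e\#f$. By Claim~\ref{clm:chain}, a merge requires the last case, with literals of distinct variables. In that case no $R_j$ matched at position $j$, so every clause contains one of these literals. The formula is then satisfiable. Conversely, list the literals of a satisfying assignment in order, separated by $\#$, and append $\#e\#f$. No $R_j$ matches, and Claim~\ref{clm:chain} shows that the $\#$ is merged.

Thus $\Tok_\preceq(x)$ has $k+1$ tokens exactly when the formula is unsatisfiable. The assumed algorithm would decide 3-SAT in time $2^{o(k)}$. By the sparsification lemma \cite{IPZ01}, this contradicts ETH.
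\end{proof}

\subsection{Linear Time with Polynomial Constants}

In this subsection, $O(\cdot)$ hides only factors polynomial in $|\Sigma|$, $|Q|$ and $\ell$. We begin with offline BPE, using occurrence lists in the style of Re-Pair \cite{LM00}.

\begin{lemma}\label{lem:batch}
$\Merge$ can be applied to a list of pretokens of total length $k$ in $O(k+m)$ time.
\end{lemma}

\begin{proof}
Keep the tokens in a doubly linked list. For each rule, keep a bucket of the places where its pair has appeared. A table of letter pairs fills the initial buckets. Process the rules in order, discarding outdated places. If the two operands of a rule differ, its occurrences are disjoint and we merge them all. If they are equal, we walk to the start of the maximal run and merge from the left, in time proportional to the number of merges.

Every new adjacent pair created in pass $d$ contains the token $d$. For this pass, load the rules with left operand $d$ and those with right operand $d$ into two arrays indexed by the other operand. The bucket of each new pair is then found in $O(1)$ time. Loading and clearing the arrays takes $O(m)$ time over all passes, and there are $O(k)$ bucket insertions.
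\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Put $B=(m+1)t+\ell$. Run $\Seg$ with $\ell$ letters of lookahead, and let $x$ be the prefix of the input that it has processed. Call $xy$ an \emph{extension} if, on input $xy$, $\Seg$ treats the letters of $x$ as it has treated them here. Every continuation of the actual input is an extension, and so is $x$ itself.

Let $L'$ be the set of words of $L(R)$ that contain no special string. It has a DFA with $O(|Q|(\ell+1))$ states, and inside a segment it gives the same matches as $R$. Let $\base$ be the least $j$ such that a pretoken of the unfinished segment of $x$ starts after position $j$ and $x_{>j}$ is a proper prefix of a word in $L'$. If there is no such $j$, put $\base=|x|$. The structure $\mathrm{cutQ}$ of \cite[Section 5]{DY26} maintains $\base$, and the list of pretoken boundaries of $x$ after $\out$, in $O(1)$ amortized time per letter and $O(1+|x|-\out)$ space.

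\paragraph{The Two Possible Tokens.}
Suppose that the output $P$ is a prefix of the tokenization of every extension, and that $|x|-\out\ge B$. Let $\theta$ be the token after $P$ in $\Tok(x)$. If $\base\le\out$, let $\theta'$ be the first token of $\Merge(x_{>\out})$, and otherwise put $\theta'=\theta$. We claim that, over all extensions, the token after $P$ takes exactly the values $\theta$ and $\theta'$.

In an extension, either all pretokens of $x$ persist, or the first one to change starts after some $j\ge\base$ and reaches beyond $x$. If they all persist or $j>\out$, the next token is $\theta$. If $j\le\out$, it is $\theta'$, by Lemma~\ref{lem:rect}(3) and Fact~\ref{fact:local}.

The extension $x$ gives $\theta$. If $\base\le\out$, choose a nonempty $y$ with $x_{>\base}y\in L'$. Since $|x_{>\base}|\ge\ell$, appending $y$ creates no new occurrence of a special string. So $xy$ is an extension. By the minimality of $\base$, it has $x_{>\base}y$ as a pretoken, and it gives $\theta'$. This proves the claim.

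\paragraph{The Algorithm.}
Whenever $x$ has grown by at least $B$ letters since the previous round, run the following round.

\begin{mdframed}
\textbf{BlockTokenization.} While $|x|-\out\ge2B$:
\begin{enumerate}
\item Take the window of $2B$ letters after $\out$. Cut one copy at all pretoken and special token boundaries of $x$, and another copy only at those up to $\base$. Merge the pretokens of both copies by Lemma~\ref{lem:batch}.
\item Compare the tokens that start in the first half of the window, in order, and output them while the two results agree. At a disagreement, end the round.
\end{enumerate}
\end{mdframed}

By Fact~\ref{fact:local} and Lemma~\ref{lem:rect}(3), the compared tokens are the successive values of $\theta$ and $\theta'$. The claim shows that every output token is stable. It also shows that $\Tok_\preceq(x)\preceq P$ after a disagreement. If a round ends without one, then $|x|-\out<2B$. In either case $\Tok_\preceq(x[:-2B])\preceq P$ after the round, so the delay is $O(B)=O(mt)$.

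\paragraph{Performance.}
Each window takes $O(B)$ time, and it either advances $\out$ by at least $B$ or ends a round. The total time is therefore $O(n)$. The delay bound and Fact~\ref{fact:lag} give space $O(\min(n,b)+mt)$. Preprocessing builds the automata, computes the token lengths, and groups the rules by operand, in $O(m)$ time.
\end{proof}

\section*{Statement on AI Usage}

The results and text of this paper were produced by an AI system. The algorithms have not been implemented, and we make no claims about their practical performance.

\end{document}
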